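\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}

\title[Maximal entanglement in the XXZ chain]{The maximal entanglement of low-energy states of the XXZ spin chain in an arbitrary field}
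\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abdul-Rahman, Fischbacher and Stolz showed for the XXZ chain in the Ising phase that states below the $(K+1)$-cluster break-up have entanglement at most $(2K-1+o(1))\log\ell$, in any non-negative field. We determine the maximal entanglement for each individual field. Up to an additive constant and an arbitrarily small shift in energy, it is the logarithm of a number read off from the eigenvalue counting functions of the two halves of the chain. This holds for all anisotropies $\Delta>1$ and all energies, uniformly in the field and in both lengths. The shift in energy cannot be omitted.

For every i.i.d.\ field, including the zero field, we deduce the expansion $\kappa\log\ell+\log c+o(1)$ at all but countably many energies, and we identify $\kappa$ and $c$. Disorder gives $\kappa=K-1$. This proves a conjecture which the above authors made for the Ising limit, and extends it to all $\Delta>1$. Decaying fields give non-integer pre-factors.
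\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Gapped ground states of spin chains obey an area law \cite{Ha}. States of bounded positive energy need not do so, because the positions of excitations on the two sides of a cut can be entangled. The ferromagnetic XXZ chain in the Ising phase is one of the few interacting models in which this effect has been studied rigorously.

Beaud and Warzel \cite{BW} proved a logarithmic bound for states in the droplet spectrum, and an area law after averaging over a random field. Abdul-Rahman, Fischbacher and Stolz \cite{AFS} treated all bounded energy intervals. Their main theorem bounds the entanglement of $[1,\ell]$ with the rest of the chain by $(2K-1+o(1))\log\ell$, for energies below the $(K+1)$-cluster break-up and any field $V\ge0$. They showed that $2K-1$ is attained in the Ising limit at zero field. For the Ising limit in a random field they proved a lower bound with pre-factor $K-1$ and conjectured that it is sharp. Later work extended the upper bounds to higher spins \cite{FO} and to droplet states on strips \cite{FF}, and gave a logarithmic lower bound for droplet eigenstates on the ring \cite{FSch}.

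For general local Hamiltonians, entanglement has been bounded from above by the number of low-energy states or by thermal entropies \cite{Ma,BC,ALVV}. Garratt and Abanin \cite{GA} recently obtained thermal upper bounds under a constraint on the mean energy, together with lower bounds for reflection symmetric systems.

The bound of \cite{AFS} is the same for all fields. Our aim is to find the maximal entanglement in a spectral subspace for a \emph{given} field, with no assumption of symmetry or homogeneity, and to go beyond the leading order.

\subsection{Model and Results}

As in \cite{AFS}, we consider on $[1,L]$ the Hamiltonian
\begin{gather*}
H=\sum_{j=1}^{L-1}h_{j,j+1}+\sum_{j=1}^LV_j\cN_j+\frac a2(\cN_1+\cN_L),\\
h_{j,j+1}=\frac14(1-\sigma^Z_j\sigma^Z_{j+1})-\frac1{4\Delta}(\sigma^X_j\sigma^X_{j+1}+\sigma^Y_j\sigma^Y_{j+1}).
\end{gather*}
Here $1<\Delta\le\infty$, $V_j\ge0$, and $\cN_j$ projects onto a down spin at $j$. Throughout,
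\[
a=1-\Delta^{-1},\qquad b=\sqrt{1-\Delta^{-2}}.
\]
The $K$-cluster break-up is at energy $Ka$. Let $P_E=\chi_{[0,E]}(H)$. For a unit vector $\psi$ let $\cE(\psi)$ be the von Neumann entropy of its reduced state on $[1,\ell]$. We study
\[
S_{\ell,L}(E)=\max\{\cE(\psi):\psi\in\Ran P_E,\ \|\psi\|=1\}.
\]
In this notation, \cite[Theorem 1.1]{AFS} reads
\begin{equation}\label{eq:AFS}
\limsup_{\ell\to\infty}\limsup_{L\to\infty}\frac{S_{\ell,L}(E)}{\log\ell}\le2K-1\qquad\text{for }E<(K+1)a.
\end{equation}

The \emph{compression} of an operator $T$ to the range of an orthogonal projection $\Pi$ is the operator $\Pi T\Pi$ on $\Ran\Pi$. For $1\le x<L$ and $s\in\{\up,\dn\}$, let $A_x^s$ be the sum of the terms of $H$ supported in $[1,x]$, compressed to the states with spin $s$ at $x$. Let $B_x^s$ be the sum of the terms supported in $[x+1,L]$, compressed to the states with spin $s$ at $x+1$. Write $N(T,t)$ for the number of eigenvalues of $T$ in $(-\infty,t]$, and put
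\[
\m(A,B;E)=\min_{t\in\R}\big[N(A,t)+N(B,E-t)\big],\qquad
D_x(E)=\sum_{s=\up,\dn}\m(A_x^s,B_x^s;E).
\]

\begin{thm}\label{thm:main}
Let $1<\Delta\le\infty$ and $0<\eps\le E$. There is $C=C(\Delta,E,\eps)$ such that, for every field $V\ge0$ and all $1\le\ell<L$,
\begin{equation}\label{eq:main}
\log D_\ell(E-\eps)-C\ \le\ S_{\ell,L}(E)\ \le\ \log D_\ell(E+\eps)+C.
\end{equation}
\end{thm}

The entanglement problem is thus reduced to counting eigenvalues. The statement becomes false for $\eps=0$, see Proposition~\ref{prop:sharp}. Two first consequences are a non-asymptotic form of \eqref{eq:AFS} and a comparison principle.

\begin{cor}\label{cor:main}
With constants independent of $\ell$, $L$ and the fields, the following holds.
\begin{itemize}
\item[(a)] If $K\in\N$ and $E<(K+1)a$, then $S_{\ell,L}(E)\le(2K-1)\log\min\{\ell,L-\ell\}+C$.
\item[(b)] If $V\ge V'\ge0$ and $\eps>0$, then $S^V_{\ell,L}(E)\le S^{V'}_{\ell,L}(E+\eps)+C$.
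\end{itemize}
\end{cor}

In the remaining theorems $V$ is a fixed sequence on $\N$, and limits are taken in the same order as in \eqref{eq:AFS}. Thus $S_{\ell,L}=F(\ell)+o(1)$ means that $\limsup_{L\to\infty}|S_{\ell,L}-F(\ell)|=o(1)$ as $\ell\to\infty$, and similarly for other error terms.

\subsubsection{Disorder effects}

Let the $V_j$ be i.i.d.\ with an arbitrary law $\mu\ne\delta_0$ on $[0,\infty)$, and put $g=a+\min\supp\mu$. Let $\nu$ be the density of states in $[g,2g)$, that is, the limit of the expected eigenvalue counting measure per site. It is constructed in Section~\ref{sec:random}, and $g\in\supp\nu$.

\begin{thm}\label{thm:random}
Let $1<\Delta\le\infty$, $K\in\N$ and $Kg<E<(K+1)g$.
\begin{itemize}
\item[(a)] If $K\ge2$, then almost surely $S_{\ell,L}(E)=(K-1)\log\ell+O(1)$. If moreover $E-g$ is not an atom of the convolution power $\nu^{*(K-1)}$, then almost surely
\begin{equation}\label{eq:random}
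S_{\ell,L}(E)=(K-1)\log\ell+\log\frac{\nu^{*(K-1)}([0,E-g])}{(K-1)!}+o(1).
\end{equation}
\item[(b)] We have $\E\big(\sup_LS_{\ell,L}(E)\big)\le(K-1)\log\ell+C$ and
\begin{equation}\label{eq:mean}
\E\big(S_{\ell,L}(E)\big)=(K-1)\log\ell+o(\log\ell).
\end{equation}
\item[(c)] If $\Delta<\infty$ and $\mu$ is not a point mass, then \eqref{eq:mean} and its almost sure version also hold at the endpoint $E=(K+1)g$.
\end{itemize}
\end{thm}

For $\Delta=\infty$ and $0\in\supp\mu$, part (b) proves \cite[Conjecture 7.3]{AFS}. The case $K=1$ of that conjecture is due to \cite{BW}, and a proof for $K=2$ was announced in \cite{AFS}. As an example, take $\Delta=\infty$ and $\mu$ uniform on $[0,1]$. For $0<\delta<1$ one has $\nu([0,1+\delta])=\sum_{n\ge1}\mathbb P(V_1+\dots+V_n\le\delta)=e^\delta-1$, so that $S_{\ell,L}(2+\delta)=\log\ell+\log(e^\delta-1)+o(1)$.

\subsubsection{Free and decaying fields}

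The case $V=0$, $\Delta=\infty$ is solved exactly in \cite[Lemma 7.2]{AFS}, so let $\Delta=\cosh\xi<\infty$ with $\xi>0$. The energies of $n$ reversed spins, bound to each other or to the end of the chain, are
\[
\omega_n(k)=b\,\frac{\cosh n\xi-\cos k}{\sinh n\xi}\quad(n\ge1),\qquad
\gamma_n=\frac b2\tanh\big((n+\tfrac12)\xi\big)\quad(n\ge0).
\]
Define the measures
\[
\nu_0(I)=\frac1\pi\sum_{n\ge1}\big|\{k\in[0,\pi]:\omega_n(k)\in I\}\big|,\qquad
\beta_0=\delta_0,\qquad\beta_1=\sum_{n\ge0}\delta_{\gamma_n}.
\]
Let $g_\up=a$ and $g_\dn=\min\{b/2,3a/2\}$. Put $\iota(s,j)=0$ if flipping the spin $s$ exactly $j$ times gives $\up$, and $\iota(s,j)=1$ otherwise. With $j,m\in\N_0$, define
\begin{gather*}
e(s,j,m)=g_s+j\,\frac b2+ma+\iota(s,j)\frac a2,\qquad
\kappa(E)=\max\{j+m:e(s,j,m)<E\text{ for some }s\},\\
c(E)=\sum_{s=\up,\dn}\ \sum_{j+m=\kappa(E)}\frac1{j!\,m!}\,\big(\beta_{\iota(s,j)}*\nu_0^{*m}\big)\big([0,E-g_s-jb/2]\big).
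\end{gather*}
One should think of $j$ domain walls and $m$ small droplets moving in $[1,\ell]$, with spin $s$ at the cut. The energy $g_s$ is needed to have unboundedly many states on the other side.

\begin{thm}\label{thm:free}
Let $V=0$ and $1<\Delta<\infty$. If $E<\min\{2a,b\}$, then $S_{\ell,L}(E)$ is bounded. If $E>\min\{2a,b\}$ is not a value of $e$, then $\kappa(E)\ge1$, $0<c(E)<\infty$ and $S_{\ell,L}(E)=\kappa(E)\log\ell+O(1)$. If moreover $c$ is continuous at $E$, then
\begin{equation}\label{eq:free}
S_{\ell,L}(E)=\kappa(E)\log\ell+\log c(E)+o(1).
\end{equation}
\end{thm}

For instance, $S_{\ell,L}(E)=\log\ell+o(1)$ if $\Delta>5/3$ and $b<E<2a$. The competition between magnons and domain walls, with its crossover at $\Delta=5/3$, is familiar from the low-temperature thermodynamics of the model \cite{JB}.

For inhomogeneous fields the pre-factor need not be an integer.

\begin{thm}\label{thm:decay}
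Let $V_j=j^{-\alpha}$ with $0<\alpha<1$, let $1<\Delta<\infty$, and let $E>2a$ with $E\notin a\N_0+b\N_0$. Then $S_{\ell,L}(E)=p(E-a)\log\ell+O(1)$, where
\[
p(t)=\max\{m+(1+\alpha)n:\ m,n\in\N_0,\ ma+nb\le t\}.
\]
\end{thm}

We do not determine the asymptotics at the countably many energies excluded above, beyond what monotonicity in $E$ gives. Also, our results concern all states in a spectral subspace. They do not decide the question, raised in \cite{AFS}, whether individual eigenstates of the random chain obey an area law.

\subsection{Outline of contents}

Section~\ref{sec:freeze} replaces the Combes--Thomas bounds of \cite{BW,AFS} by an averaging argument. A low-energy state has few domain walls, so most bonds can be frozen at a small cost in norm and in energy. (Freezing a buffer region is also used for the lower bound in \cite{GA}.) Section~\ref{sec:schmidt} controls the effect of smooth energy cutoffs on Schmidt coefficients. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. The two main points there are to move the frozen bond to the cut itself, and to iterate the approximation without losing a factor in front of $\log D_\ell$. Section~\ref{sec:constant} obtains the constant term from a Weyl law. Sections~\ref{sec:random} and \ref{sec:det} treat the specific fields. Appendix~\ref{app} contains the spectral facts used at zero field, where we quote the spectral gap of Koma and Nachtergaele \cite{KN}.

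\section{Freezing bonds}\label{sec:freeze}

\subsection{Walls and frozen Hamiltonians}

We label the product basis by configurations, that is, by sets $X$ of down spins. Let $\cl(X)$ be the number of connected components (clusters) of $X$, and let $V(X)=\sum_{j\in X}V_j$. The \emph{bond} $x$ is the pair $\{x,x+1\}$. It carries a \emph{wall} if its two spins differ. Let $w_x$ be the corresponding projection and $W=\sum_xw_x$. Let $\tau_x$ exchange the two spins if they differ (a \emph{hop}), and annihilate the configuration otherwise. Then
\begin{equation}\label{eq:h}
h_{x,x+1}=\frac12w_x-\frac1{2\Delta}\tau_x=\frac a2w_x+\frac1{2\Delta}(w_x-\tau_x),\qquad w_x-\tau_x\ge0.
\end{equation}
Dropping the last term gives lower bounds by multiplication operators:
\begin{equation}\label{eq:classical}
H,\ A_x^\up,\ B_x^\up\ \ge\ a\cl+V,\qquad A_x^\dn,\ B_x^\dn\ \ge\ a(\cl-\tfrac12)+V.
\end{equation}
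We will often use that, by the min-max principle, $N(T,t)$ does not increase when $T$ is increased or compressed.

Let $T$ be $H$ or one of the $A_x^s$, and let $G$ be a set of bonds. Put $\Pi_G=\prod_{y\in G}(1-w_y)$ and let $T_G$ be the compression of $T$ to $\Ran\Pi_G$. Spectral projections of $T_G$ are extended by zero. A hop which changes a spin on a bond of $G$ creates a wall there. So these spins are conserved by $T_G$, and we call them \emph{frozen}. The bonds of $G$ cut the chain into \emph{blocks}, and for given frozen spins $T_G$ is a sum of uncoupled block operators. In particular,
\begin{equation}\label{eq:split}
H_{\{x\}}=\bigoplus_s\big(A_x^s\otimes1+1\otimes B_x^s\big).
\end{equation}
In a block whose two end spins are frozen to the same value, the constant configuration is an eigenvector. All other configurations have at least two walls, so the remaining eigenvectors have energy at least $a$. We call them \emph{excited}. A \emph{product eigenvector} of $T_G$ is a product of vectors from fixed eigenbases of the block operators.

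\subsection{Two uncoupled halves}

The \emph{rank at $x$} of a vector is its Schmidt rank between $[1,x]$ and $[x+1,L]$. The ranks at $x$ and at $y$ differ at most by a factor $2^{|x-y|}$. A vector is \emph{maximally entangled of rank $n$} if it has $n$ Schmidt coefficients, all equal to $n^{-1/2}$. The next lemma rests on a special case of K\H{o}nig's matching theorem.

\begin{lemma}\label{lem:match}
Let $A,B,A',B'\ge0$ act on finite-dimensional spaces.
\begin{itemize}
\item[(a)] Every vector in $\Ran\chi_{[0,E]}(A\otimes1+1\otimes B)$ has Schmidt rank at most $\m(A,B;E)$. If this number is positive, the subspace contains a maximally entangled vector of that rank.
\item[(b)] If $N(A,t)\le CN(A',t+u)$ and $N(B,t)\le CN(B',t+u')$ for all $t\le E$, then $\m(A,B;E)\le C\,\m(A',B';E+u+u')$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\lambda_1\le\lambda_2\le\dots$ and $\lambda_1'\le\lambda_2'\le\dots$ be the eigenvalues of $A$ and $B$, continued by $+\infty$, with eigenvectors $e_i$ and $f_j$. For every $t$, a pair with $\lambda_i+\lambda_j'\le E$ satisfies $\lambda_i\le t$ or $\lambda'_j\le E-t$. This gives the bound on the rank.

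Let $n$ be maximal such that $\lambda_i+\lambda'_{n+1-i}\le E$ for $1\le i\le n$. The subspace contains $\sum_{i\le n}e_i\otimes f_{n+1-i}$, so $n\le\m(A,B;E)$. By maximality, $\lambda_i+\lambda'_{n+2-i}>E$ for some $i\le n+1$. Any $t$ with $E-\lambda'_{n+2-i}<t<\lambda_i$ has $N(A,t)+N(B,E-t)\le n$. Hence $\m(A,B;E)=n$, which proves (a).

This description shows that $\m(A,B;E)$ does not change if the eigenvalues of $A$ and $B$ above $E$ are discarded. After that, the hypotheses of (b) hold for all $t$, and (b) follows from the definition of $\m$.
\end{proof}

By \eqref{eq:split}, part (a) also holds for $\Ran\chi_{[0,E]}(H_{\{x\}})$, with the rank at $x$ and the number $D_x(E)$. Note that $D_x(E)\ge1$ for $E\ge0$.

\subsection{A decoupling bound}

\begin{prop}\label{prop:dec}
Let $T$ be $H$ or $A_x^s$, let $E\le E_0$ and $0<\eps\le1$, and let $G_1,\dots,G_R$ be pairwise disjoint sets of bonds. There is $C=C(\Delta,E_0)$ such that every $\psi\in\Ran\chi_{[0,E]}(T)$ satisfies $\|W\psi\|\le C\|\psi\|$ and
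\begin{equation}\label{eq:dec}
\sum_{r=1}^R\big\|\psi-\chi_{[0,E+\eps]}(T_{G_r})\psi\big\|^2\le\frac C{\eps^2}\|\psi\|^2.
\end{equation}
\end{prop}

\begin{proof}
Write $X\sim Y$ if $X$ and $Y$ differ by a hop. Only such pairs give off-diagonal entries of $T$, and these have modulus at most $1/2$. Each $X$ has at most $W(X)$ neighbors, and $|W(X)-W(Y)|\le2$ for $X\sim Y$. With $u=\sqrt W$,
\[
\operatorname{Re}\langle W\psi,T\psi\rangle=\langle u\psi,Tu\psi\rangle+\frac12\sum_{X,Y}(u(X)-u(Y))^2\,T(X,Y)\overline{\psi(X)}\psi(Y).
\]
For $X\sim Y$ we have $(u(X)-u(Y))^2\le4/W(X)$. By the Schur test, the last term has modulus at most $\|\psi\|^2$. Since $T\ge\frac a2W$, we obtain $\frac a2\|W\psi\|^2\le E\|W\psi\|\|\psi\|+\|\psi\|^2$. This is the first claim.

Let $\Pi_r=\Pi_{G_r}$. Since the $G_r$ are disjoint, $\sum_r(1-\Pi_r)\le W$. Suppose that $Y$ has a wall at $y\in G_r$. Only the hops at the bonds $y\pm1$ remove this wall, so $Y$ has at most two neighbors without a wall in $G_r$. By Cauchy--Schwarz,
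\begin{equation}\label{eq:offdiag}
\sum_r\|\Pi_rT(1-\Pi_r)\psi\|^2\le\frac12\sum_r\langle\psi,(W+2)(1-\Pi_r)\psi\rangle\le\frac12\langle\psi,(W+2)W\psi\rangle\le C\|\psi\|^2.
\end{equation}

We now argue as in the $\sin\theta$ theorem of Davis and Kahan \cite{DK}. Let $Q_r=\chi_{(E+\eps,\infty)}(T_{G_r})\le\Pi_r$. Define $\Gamma\psi=(Q_r\psi)_{r\le R}$ on $\Ran\chi_{[0,E]}(T)$, and let $\widehat T=\bigoplus_rT_{G_r}$. The $r$-th component of $(\widehat T\Gamma-\Gamma T)\psi$ is $-Q_rT(1-\Pi_r)\psi$. Hence, by \eqref{eq:offdiag},
\[
(E+\eps)\|\Gamma\|\le\|\widehat T\Gamma\|\le\|\Gamma T\|+C\le E\|\Gamma\|+C,
\]
so $\|\Gamma\|\le C/\eps$. The left side of \eqref{eq:dec} equals $\|\Gamma\psi\|^2+\sum_r\|(1-\Pi_r)\psi\|^2$, and the last sum is at most $\langle\psi,W\psi\rangle$.
\end{proof}

We record two special cases. First, use the single bonds $\ell,\dots,\ell+R-1$. For each $\psi\in\Ran P_E$ there is $x\in[\ell,\ell+R)$ such that
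\begin{equation}\label{eq:onebond}
\varphi=\chi_{[0,E+\eps]}(H_{\{x\}})\psi\quad\text{satisfies}\quad\|\psi-\varphi\|^2\le\frac C{\eps^2R}\|\psi\|^2.
\end{equation}
For $x\ge L$ we read $\{x\}$ as the empty set, so that $\varphi=\psi$, and we put $D_x=1$. In all cases the rank of $\varphi$ at $\ell$ is at most $2^{x-\ell}D_x(E+\eps)$.

Second, let $T=A_x^s$ with $x\ge4R$, and use the \emph{grids} $G_r=\{y\equiv r\bmod R:R\le y\le x-R\}$. The first and the last block have lengths in $[R,2R)$, and all others have length $R$. Sum \eqref{eq:dec} over an orthonormal basis of $\Ran\chi_{[0,t]}(T)$, where $t\le E_0$. This gives the second of the inequalities
\begin{equation}\label{eq:bracket}
N(T_{G_r},t)\le N(T,t),\qquad\Big(1-\frac C{\eps^2R}\Big)N(T,t)\le\frac1R\sum_{r=1}^RN(T_{G_r},t+\eps).
\end{equation}
The first holds because $T_{G_r}$ is a compression of $T$.

\section{Bounds on Schmidt coefficients}\label{sec:schmidt}

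Let $|\varphi|_1$ and $|\varphi|_\infty$ denote the sum and the maximum of the Schmidt coefficients of $\varphi$ at $\ell$. These are the trace norm and the operator norm of $\varphi$ viewed as a matrix. So $|\langle\varphi,\varphi'\rangle|\le|\varphi|_1|\varphi'|_\infty$, and $|\varphi|_1\le\sqrt r\,\|\varphi\|$ if $\varphi$ has rank $r$. The idea of controlling entanglement through the growth of $|\cdot|_1$ under time evolution is developed in \cite{Ketal}.

\begin{lemma}\label{lem:filter}
Let $0\le E\le E_0$ and $0<\eps\le1$. There is a function $0\le f\le1$, equal to $1$ on $[0,E]$ and to $0$ on $[E+\eps,\infty)$, with the following property. For each $T\ge1$ there is an operator $F_T$ with
\[
\|f(H)-F_T\|\le C(\eps T)^{-2},\qquad|F_T\varphi|_p\le Ce^T|\varphi|_p\quad(p=1,\infty).
\]
The constant $C$ depends only on $E_0$. We call $f$ the cutoff for $(E,E+\eps)$.
\end{lemma}

\begin{proof}
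Both norms are invariant under unitaries which factorize across the cut. This includes the time evolution of $H-h_{\ell,\ell+1}$. The operator $h_{\ell,\ell+1}$ is a linear combination of four such unitaries, and the moduli of the coefficients sum to at most $1$. The Dyson series therefore gives $|e^{itH}\varphi|_p\le e^{|t|}|\varphi|_p$.

Choose $f$ smooth and supported in $[-1,E+\eps]$, with $\|f'''\|_{L^1}\le C\eps^{-2}$. Then $f(H)=\int\hat f(t)e^{itH}dt$ with $|\hat f(t)|\le C\min\{1,\eps^{-2}|t|^{-3}\}$. Let $F_T$ be the integral over $|t|\le T$.
\end{proof}

For a unit vector $\psi$ with Schmidt coefficients $s_1\ge s_2\ge\dots$, let $Z_\psi$ be the random variable which equals $-\log s_i^2$ with probability $s_i^2$. We write $\Prob$ and $\langle\cdot\rangle$ for this probability and its expectation. Then $\cE(\psi)=\langle Z_\psi\rangle$.

\begin{lemma}\label{lem:tails}
Let $\|\psi\|=1$ and $\|\psi-\varphi\|\le\eta$. For all $z\in\R$:
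\begin{itemize}
\item[(a)] $\Prob(Z_\psi>z)\le2e^{-z/2}|\varphi|_1+\eta^2$.
\item[(b)] $\big(1-e^{z/2}|\varphi|_\infty\big)\Prob(Z_\psi<z)^{1/2}\le\eta$.
\item[(c)] If $\varphi$ has rank at most $r\in\N$ at $\ell$, then $\cE(\psi)\le\log r+\eta^2+\eta\langle(Z_\psi-\log r)_+^2\rangle^{1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a) and (b), let $\psi'$ be the part of the Schmidt decomposition of $\psi$ which corresponds to the event, and let $q=\|\psi'\|^2$ be its probability. Then $q=\langle\psi',\psi\rangle\le|\langle\psi',\varphi\rangle|+\eta\sqrt q$. For (a) use $|\psi'|_\infty\le e^{-z/2}$ and $2\eta\sqrt q\le q+\eta^2$. For (b) use $|\psi'|_1\le e^{z/2}q$.

In (c), the Eckart--Young theorem gives $q:=\sum_{i>r}s_i^2\le\eta^2$. Write $\cE(\psi)-\log r=\sum_is_i^2\log(1/(rs_i^2))$. The terms with $i\le r$ contribute at most $\sum_{i\le r}(1/r-s_i^2)=q$. Apply Cauchy--Schwarz to the other terms.
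\end{proof}

\begin{lemma}\label{lem:lower}
Let $f$ be as in Lemma~\ref{lem:filter}. Let $\Phi$ be a unit vector with $|\Phi|_\infty\le d^{-1/2}$ and $\|f(H)\Phi\|\ge c>0$. Then $\psi=f(H)\Phi/\|f(H)\Phi\|$ satisfies $\langle(\log d-Z_\psi)_+^2\rangle\le C(E_0,\eps,c)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:tails}(b) with $\varphi=F_T\Phi/\|f(H)\Phi\|$ and $z=\log d-4T$. Here $e^{z/2}|\varphi|_\infty\le Ce^{-T}$ and $\eta\le CT^{-2}$. So $\Prob(Z_\psi<\log d-4T)\le CT^{-4}$ for $T\ge1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

All constants in this section are independent of $V$, $\ell$ and $L$. We may assume $\eps\le1$.

\subsection{The lower bound}

By Lemma~\ref{lem:match} there is a maximally entangled $\Phi$ of rank $d=D_\ell(E-\eps)$ with $\langle\Phi,H\Phi\rangle\le E-\eps$. Let $f$ be the cutoff for $(E-\eps/2,E)$. Markov's inequality gives $\|f(H)\Phi\|^2\ge\|P_{E-\eps/2}\Phi\|^2\ge\eps/(2E)$. The vector $\psi$ of Lemma~\ref{lem:lower} lies in $\Ran P_E$ and has $\cE(\psi)\ge\log d-C$.

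\subsection{Moving the frozen bond to the cut}

Proposition~\ref{prop:dec} lets us freeze some bond near $\ell$, but not a prescribed one. To get around this we show that a domain of down spins can be traded for single down spins, without losing more than a constant factor in the number of states.

\begin{lemma}\label{lem:close}
Given $E_0,\eps>0$ there is $C$ such that, for all $t\le E_0$ and all $y$,
\[
N(A_y^\dn,t)\le C\,N(A_y^\up,t+a/2+\eps).
\]
By reflection, the same holds for $B_y^\dn$ and $B_y^\up$.
\end{lemma}

\begin{proof}
Assume $t\ge0$. Choose $\delta\le1$ with $(2(E_0+1)/a+3)\delta\le\eps$. Choose $R$ so large that $C/(\delta^2R)\le1/2$ in \eqref{eq:bracket} and $1-\Delta^{-1}\cos\frac\pi{R-1}\le a+\delta$. The left side of the last inequality is the lowest energy of one down spin in a block of length $R$ with zero field and both ends frozen up.

For $y<4R$ the claim is trivial, since $N(A_y^\up,0)=1$. Otherwise there is a grid $G$ with $N(A_y^\dn,t)\le2N((A_y^\dn)_G,t+\delta)$. We map the product eigenvectors of $(A_y^\dn)_G$ with energy at most $t+\delta$ to product eigenvectors of $(A_y^\up)_G$ with energy at most $t+a/2+\eps$. It suffices to do this with a bounded number of preimages.

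Given such a vector, move left from the last block until reaching a block whose left end is frozen up, or else the first block. The blocks visited form the \emph{tail}. Its leftmost block has energy at least $a/2$, by \eqref{eq:h} and \eqref{eq:classical}. Every other block $I$ of the tail has both ends frozen down. It is either excited, or all down with energy $V(I)$. \emph{Mark} the leftmost block and the $m$ excited blocks of the tail. The energy of the tail is at least $(m+\frac12)a$, so $m\le(E_0+1)/a$. Call a block $I$ of the tail \emph{good} if it is unmarked and $V(I)\le\delta$. At most
\[
n_0=\lceil1+(E_0+1)/a+(E_0+1)/\delta\rceil
\]
blocks of the tail are not good.

If the tail has fewer than $2n_0$ blocks, turn all its spins up. This lowers the energy, and there are only boundedly many such tails.

Otherwise, among the $2n_0$ blocks of the tail nearest to a marked block, at least $n_0\ge m+1$ are good. So we can assign distinct good blocks to the marked blocks, each at most $2n_0$ blocks away. Turn all spins of the tail up, and then put the lowest state with one down spin into each assigned block. The new energy is at most
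\[
t+\delta-(m+\tfrac12)a+(m+1)(a+2\delta)\le t+a/2+\eps.
\]
Given the image and $m$, the assigned blocks are the last $m+1$ blocks which are not all up. This leaves boundedly many choices for the positions and states of the marked blocks, and these determine the tail. The blocks to the left of the tail were not changed. So the number of preimages is bounded.
\end{proof}

\begin{lemma}\label{lem:onestep}
Given $E,\eps,\eta>0$ there is $C$ with the following property. For each $\psi\in\Ran P_E$ with $\|\psi\|\le1$ there is a vector $\varphi$ with $\|\varphi\|\le1$ and $\|\psi-\varphi\|\le\eta$ whose rank at $\ell$ is at most $CD_\ell(E+\eps)$.
\end{lemma}

\begin{proof}
Let $R$ be a large constant. If $\min\{\ell,L-\ell\}\le R$, take $\varphi=\psi$. Otherwise apply Proposition~\ref{prop:dec} with $G_r=\{\ell-r,\ell+r\}$. For some $r\le R$ the vector $\varphi=\chi_{[0,E+\eps/3]}(H_{G_r})\psi$ is within $\eta$ of $\psi$.

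Put $y=\ell-r$ and $z=\ell+r$. Expand $\varphi$ in the eigenvectors $u$ of the middle block $(y,z]$. There are at most $4^R$ of them. If $u$ has end spins $s,s'$ and energy $\lambda$, then by Lemma~\ref{lem:match}(a) its term has rank at $\ell$ at most
\[
2^R\,\m(A_y^s,B_z^{s'};E+\eps/3-\lambda).
\]
We bound this with Lemma~\ref{lem:match}(b).

If $u$ is all down, then $\lambda=V((y,\ell])+V((\ell,z])$. The operators $A_y^\dn+V((y,\ell])$ and $B_z^\dn+V((\ell,z])$ are compressions of $A_\ell^\dn$ and $B_\ell^\dn$. This gives the bound $2^R\,\m(A_\ell^\dn,B_\ell^\dn;E+\eps)$.

In all other cases, the configurations in $u$ have at least as many walls as there are down spins among $s,s'$. So $\lambda$ is at least $a/2$ times this number. Use Lemma~\ref{lem:close}, with $\eps/3$, on each side where the end spin is down. Then use that $A_y^\up$ and $B_z^\up$ are compressions of $A_\ell^\up$ and $B_\ell^\up$. This gives the bound $C\,\m(A_\ell^\up,B_\ell^\up;E+\eps)$.
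\end{proof}

\begin{lemma}\label{lem:compare}
For all $x\ge\ell$ we have $D_x(E+\eps/2)\le C2^{x-\ell}D_\ell(E+\eps)$, with $C=C(\Delta,E,\eps)$.
\end{lemma}

\begin{proof}
Assume $x<L$. Let $\Phi$ be maximally entangled at $x$, of rank $d=D_x(E+\eps/2)$, with $\langle\Phi,H\Phi\rangle\le E+\eps/2$. By Markov's inequality, $\psi=P_{E+3\eps/4}\Phi$ has $\langle\Phi,\psi\rangle\ge c:=\eps/(4E+4)$. By Lemma~\ref{lem:onestep}, there is $\varphi$ within $c/2$ of $\psi$ with $\|\varphi\|\le1$ and with rank $r\le C2^{x-\ell}D_\ell(E+\eps)$ at $x$. Then $c/2\le|\langle\Phi,\varphi\rangle|\le\sqrt{r/d}$.
\end{proof}

\subsection{The upper bound}

The upper bound in \eqref{eq:main} follows from the next estimate, which we will also need later.

\begin{prop}\label{prop:upper}
Every unit vector $\psi\in\Ran P_E$ satisfies
\[
\big\langle(Z_\psi-\log D_\ell(E+\eps))_+^2\big\rangle\le C(\Delta,E,\eps).
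\]
\end{prop}

\begin{proof}
Write $D=D_\ell(E+\eps)$. For $k\ge0$ let $\eps_k=\eps/(4(k+1)^2)$ and $E^{(k)}=E+\sum_{i<k}\eps_i$, so that $E^{(k)}<E+\eps/2$. Let $f_k$ be the cutoff for $(E^{(k)},E^{(k+1)})$, with approximations $F_{k,T}$.

Starting from $\psi_0=\psi$, we construct $\psi_k\in\Ran P_{E^{(k)}}$ with $\|\psi_k\|\le2^{-k}$. Given $\psi_k$, apply \eqref{eq:onebond} with $\eps_k$ and a suitable $R_k\le C(k+1)^4$. We get $\varphi_k$ with $\|\varphi_k\|\le2^{-k}$ and $\|\psi_k-\varphi_k\|\le2^{-k-1}$. By Lemma~\ref{lem:compare}, its rank at $\ell$ is at most $C4^{R_k}D$. Put $\psi_{k+1}=f_k(H)(\psi_k-\varphi_k)$. Since $f_k(H)\psi_k=\psi_k$, we have for every $n$
\[
\psi=\sum_{k<n}f_k(H)\varphi_k+\psi_n.
\]

Given $T\ge1$, take $n=\lceil T^{1/4}\rceil$ and $\varphi=\sum_{k<n}F_{k,T}\varphi_k$. Then
\[
\|\psi-\varphi\|\le2^{-n}+C\sum_k\frac{2^{-k}}{(\eps_kT)^2}\le\frac C{T^2},\qquad
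|\varphi|_1\le Ce^T\sum_{k<n}2^{R_k-k}\sqrt D\le e^{C_1T}\sqrt D.
\]
Lemma~\ref{lem:tails}(a) gives $\Prob\big(Z_\psi>\log D+2(C_1+1)T\big)\le2e^{-T}+CT^{-4}$, and the claim follows.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(a) Choose $\eps$ with $E+2\eps<(K+1)a$. By \eqref{eq:classical}, $N(B_\ell^\up,a-\eps)\le1$ and $N(B_\ell^\dn,a/2-\eps)=0$. Hence
\[
D_\ell(E+\eps)\le1+N(A_\ell^\up,E-a+2\eps)+N(A_\ell^\dn,E-a/2+2\eps).
\]
By \eqref{eq:classical} again, the second term is at most the number of $X\subseteq[1,\ell]$ with $\cl(X)\le K-1$. The third is at most the number of $X$ with $\ell\in X$ and $\cl(X)\le K$. Both are $O(\ell^{2K-1})$. Reflection gives the bound with $L-\ell$.

(b) The number $D_\ell(E+\eps/2)$ is non-increasing in the field. Use the upper bound of \eqref{eq:main} for $V$ and the lower bound for $V'$.
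\end{proof}

\section{The constant term}\label{sec:constant}

\begin{prop}\label{prop:const}
Fix a field on $\N$, and let $E>0$, $0<\delta\le1$ and $\kappa\in\N$. Assume one of the following:
\begin{itemize}
\item $V=0$. In this case put $\Sigma=\{\up,\dn\}$.
\item $\sup_L\m(A_x^\dn,B_x^\dn;E+\delta)=o(x^\kappa)$. In this case put $\Sigma=\{\up\}$.
\end{itemize}
Suppose that for each $s\in\Sigma$ there is a number $g_s$ such that, with $t_s=E-g_s$:
\begin{itemize}
\item[(H1)] There is a finite non-decreasing function $c_s$ on $(-\infty,t_s+\delta)$, continuous at $t_s$, such that $x^{-\kappa}N(A_x^s,t)\to c_s(t)$ at its continuity points.
\item[(H2)] For each $t<g_s$, $N(B_x^s,t)$ is bounded uniformly in $x$ and $L$.
\item[(H3)] Given $x$, $d$ and $\eta>0$, for all large $L$ there are orthonormal $f_1,\dots,f_d$ with $w_{x+1}f_i=0$ and $\|(B_x^s-g_s)f_i\|\le\eta$.
\end{itemize}
If $c=\sum_{s\in\Sigma}c_s(t_s)>0$, then $S_{\ell,L}(E)=\kappa\log\ell+\log c+o(1)$.
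\end{prop}

\begin{proof}
\emph{Step 1: few states have a wall near the frozen end.}
Fix $R$, $s\in\Sigma$ and $t<t'<t_s+\delta$. Let $\Pi$ project onto the configurations with spin $s$ throughout $[x-R,x]$. Since $s=\up$ or $V=0$, the compression of $A_x^s$ to $\Ran\Pi$ is a copy of $A_{x-R}^s$. If $Q\le\Pi$ is its spectral projection for $[0,t']$, then
\[
\tr(t'-A^s_{x-R})_+=\tr Q(t'-A_x^s)\le\tr\Pi(t'-A_x^s)_+.
\]
Subtracting this from $\tr(t'-A_x^s)_+$ gives
\begin{equation}\label{eq:fewwalls}
(t'-t)\tr\big[(1-\Pi)\chi_{[0,t]}(A_x^s)\big]\le\int_{-\infty}^{t'}\big(N(A_x^s,u)-N(A^s_{x-R},u)\big)\,du=o(x^\kappa).
\end{equation}
The last step uses (H1) and dominated convergence.

\emph{Step 2: upper bound.}
The hypotheses give $D_\ell(E+\delta/2)=O(\ell^\kappa)$, uniformly in $L$. By Proposition~\ref{prop:upper} there is $C_0$ such that $\langle(Z_\psi-\log(c\ell^\kappa))_+^2\rangle\le C_0^2$ for all unit vectors $\psi\in\Ran P_E$.

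Fix $\eta>0$ and $0<\eps<\delta/4$. Apply \eqref{eq:onebond} with a constant $R$ so large that $\|\psi-\varphi\|\le\eta$. If $x\ge L$, the rank of $\psi$ is bounded. Otherwise write $\varphi=\varphi_\up+\varphi_\dn$ according to \eqref{eq:split}. For $s\notin\Sigma$ the rank of $\varphi_s$ is $o(\ell^\kappa)$.

For $s\in\Sigma$ let $P=\chi_{[0,t_s+2\eps]}(A_x^s)$, and let $P'\le P$ be the spectral projection of $P(1-\Pi)P$ for $(\eta^2,\infty)$. We split $\varphi_s$ into three parts.
\begin{itemize}
\item The vector $(1-P)\varphi_s$ involves only eigenvalues of $B_x^s$ below $g_s-\eps$. By (H2) its rank is bounded.
\item The vector $P'\varphi_s$ has rank $o(\ell^\kappa)$, because $\tr P'=o(\ell^\kappa)$ by \eqref{eq:fewwalls}.
\item The vector $(P-P')\varphi_s$ is within $\eta$ of $\Pi(P-P')\varphi_s$. In the latter all spins in $[\ell,x]$ equal $s$. So its ranks at $\ell$ and at $x$ agree, and they are at most $\tr P$.
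\end{itemize}
For large $\ell$, therefore, $\psi$ is within $3\eta$ of a vector whose rank at $\ell$ is at most $r=\lceil(\sum_sc_s(t_s+3\eps)+\eps)\ell^\kappa\rceil$. Lemma~\ref{lem:tails}(c) gives $\cE(\psi)\le\log r+9\eta^2+3\eta C_0$. Let $\ell\to\infty$, and then $\eta,\eps\to0$.

\emph{Step 3: lower bound.}
Fix a small $\eps>0$. For $s\in\Sigma$ let $e_i^s$ be orthonormal eigenvectors of $A_\ell^s$ for all its eigenvalues $\lambda_i^s\le t_s-2\eps$. Their total number is $d\ge(\sum_sc_s(t_s-3\eps)-o(1))\ell^\kappa$. For large $L$ choose $f_i^s$ by (H3) with $\eta=1/\ell$.

On $u=e_i^s\otimes f_i^s$ the operators $H$ and $H_{\{\ell\}}$ differ by $-\frac1{2\Delta}(\tau_{\ell-1}+\tau_{\ell+1})$, and $\tau_{\ell+1}u=0$. Since $\lambda_i^s+g_s\le E-2\eps$,
\[
\eps\|(1-P_{E-\eps})u\|\le\|(H-\lambda_i^s-g_s)u\|\le\ell^{-1}+\|w_{\ell-1}e_i^s\|.
\]
Consider $\Phi=d^{-1/2}\sum_{s,i}\pm\,e_i^s\otimes f_i^s$. Averaging over independent signs shows that, for some choice of signs,
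\[
\|(1-P_{E-\eps})\Phi\|^2\le\frac2{\eps^2}\Big(\ell^{-2}+\frac1d\sum_{s,i}\|w_{\ell-1}e_i^s\|^2\Big).
\]
This tends to $0$ by \eqref{eq:fewwalls}. Let $f$ be the cutoff for $(E-\eps,E)$, and let $\psi\in\Ran P_E$ be as in Lemma~\ref{lem:lower}. Then $\|\psi-\Phi\|\to0$, so $\Prob(Z_\psi<\log d-\eps)\to0$ by Lemma~\ref{lem:tails}(b). Lemma~\ref{lem:lower} and Cauchy--Schwarz now give $\cE(\psi)\ge\log d-\eps-o(1)$. Finally let $\eps\to0$.
\end{proof}

\section{Random fields}\label{sec:random}

\subsection{Counting light intervals}

Let $v=\min\supp\mu$, so that $g=a+v$. Call an interval $I\subset\N$ \emph{light} if $V(I)\le(K+1)g$. Let $T_j$ be the number of light intervals with left endpoint $j$, which is also their maximal length. Let $M_x=\sum_{j\le x}T_j$, and let $J_x$ be the number of light intervals containing $x$.

As in \cite{BW}, long light intervals are exponentially rare: $\mathbb P(T_j\ge n)\le e^{(K+1)g}(\E e^{-V_1})^n$, where $\E e^{-V_1}<1$. Also, $J_x$ is at most the product of $T_x$ and its analogue to the left of $x$. So all moments of $J_x$ and $M_x/x$ are bounded. By the Borel--Cantelli lemma and the ergodic theorem, almost surely
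\begin{equation}\label{eq:light}
J_x=O(\log^2x),\qquad M_x\le\sum_{j\le x}T_j^2=O(x).
\end{equation}

By \eqref{eq:classical}, $A_x^\up$ and $B_x^\up$ are at least $g\cl$, while $A_x^\dn$ and $B_x^\dn$ are at least $g\cl-a/2$. We claim that, for $E'<(K+1)g$ and all $L$,
\begin{equation}\label{eq:mbounds}
\m(A_x^\up,B_x^\up;E')\le1+(1+M_x)^{K-1},\qquad
\m(A_x^\dn,B_x^\dn;E')\le J_{x+1}+J_x(1+M_x)^{K-2}.
\end{equation}
For the first bound choose $t<Kg$ with $E'-t<g$. When we count configurations by \eqref{eq:classical}, only $\emptyset$ is allowed on the right, and at most $K-1$ clusters, all light, on the left. For the second bound choose $t<Kg-a/2$ with $E'-t<2g-a/2$. On the right there is then a single light cluster, containing $x+1$. On the left there are at most $K-1$ light clusters, one of which contains $x$.

\subsection{A Weyl law}

Consider a block of length $R$ with both ends frozen up. Let $R\nu_R$ be the expected counting measure of its eigenvalues in $[g,2g)$. By \eqref{eq:classical}, $\nu_R$ has mass at most $\E T_1$. Freezing one further bond up shows that $R\nu_R([0,t])$ is superadditive in $R$. Hence $\nu_R([0,t])\to\sup_R\nu_R([0,t])$ for $t<2g$, and $\nu_R$ converges vaguely on $[0,2g)$. Its limit is the measure $\nu$ of Theorem~\ref{thm:random}.

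With positive probability $V\le v+\eta$ throughout the block. For large $R$, one down spin then has an eigenvalue below $g+2\eta$. Since the limit above is a supremum, $g\in\supp\nu$.

\begin{lemma}\label{lem:weyl}
Let $\kappa=K-1\ge1$. Almost surely, $x^{-\kappa}N(A_x^\up,t)\to\nu^{*\kappa}([0,t])/\kappa!$ for every $t<Kg$ which is not an atom of $\nu^{*\kappa}$.
\end{lemma}

\begin{proof}
Fix $R$ and $r$, and count the eigenvalues of $(A_x^\up)_{G_r}$ below $Kg$.

Suppose first that all frozen spins are up. Each block has energy $0$ or at least $g$, so at most $\kappa$ blocks have non-zero energy. There are $O(x^{\kappa-1})$ product eigenvectors with fewer such blocks, or for which the first or last block is among them. In the others, each block energy is below $2g$. The blocks between the first and the last are i.i.d. By the law of large numbers, the counting measure of all their eigenvalues in $[g,2g)$, divided by $x$, converges weakly to $\nu_R$ almost surely. Choices with a repeated block number $O(x^{\kappa-1})$. So the counting measure of this part of the spectrum, divided by $x^\kappa$, converges vaguely on $[0,Kg)$ to $\nu_R^{*\kappa}/\kappa!$.

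Now suppose that some frozen spin is down. By \eqref{eq:classical}, the number of these eigenvalues is at most $(1+M_x)^{\kappa-1}$ times the number of light intervals in $[1,x]$ containing a bond of $G_r$. The sum of the latter numbers over $r$ is at most $\sum_{j\le x}T_j^2$.

Combining this with \eqref{eq:bracket} and \eqref{eq:light}, we get for $t+\eps<Kg$ and large $R$
\[
\frac{\nu_R^{*\kappa}([0,t))}{\kappa!}\le\liminf_{x\to\infty}\frac{N(A_x^\up,t)}{x^\kappa}\le\limsup_{x\to\infty}\frac{N(A_x^\up,t)}{x^\kappa}\le\frac{\nu_R^{*\kappa}([0,t+\eps])/\kappa!+C/R}{1-C/(\eps^2R)}.
\]
Here $C$ does not depend on $R$. The convolutions involve $\nu_R$ only on a compact subset of $[g,2g)$. Let $R\to\infty$ and then $\eps\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:random}}

(a) We apply Proposition~\ref{prop:const} with $\kappa=K-1$, $\Sigma=\{\up\}$, $g_\up=g$ and $\delta<(K+1)g-E$. The down sector is negligible by \eqref{eq:light} and \eqref{eq:mbounds}. Lemma~\ref{lem:weyl} gives (H1), and \eqref{eq:classical} gives (H2). Almost surely there are infinitely many disjoint intervals of any given length on which $V\le v+\eta/2$. A single down spin with a slowly varying wave function on such an interval has $\|(B_x^\up-g)f\|\le\eta$, which gives (H3). The constant is positive since $g\in\supp\nu$. This proves \eqref{eq:random}. The $O(1)$ statement follows by monotonicity in $E$, as there are only countably many atoms.

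(b) Choose $\eps$ with $E+\eps<(K+1)g$. By \eqref{eq:mbounds} and H\"older's inequality, $\E\sup_LD_\ell(E+\eps)\le C\ell^{K-1}$. Theorem~\ref{thm:main} and Jensen's inequality give the upper bound. The lower bound in \eqref{eq:mean} is trivial for $K=1$, and follows from (a) and Fatou's lemma for $K\ge2$.

(c) Let $E=(K+1)g$. The lower bounds follow by monotonicity. For the upper bounds we first use an argument of Lifshitz type.

Choose $u\in(0,a)$ with $\mathbb P(V_1\ge v+u)>0$, and call a site \emph{high} if $V_j\ge v+u$. Almost surely, for large $x$, every interval in $[1,x]$ of length $n=\lceil C\log x\rceil$ contains a high site. Put $U=a\cl+V$. By \eqref{eq:h},
\[
\langle\phi,A_x^\up\phi\rangle=\sum_XU(X)|\phi(X)|^2+\frac1{2\Delta}\sum_{\{X,Y\}:X\sim Y}|\phi(X)-\phi(Y)|^2,
\]
where $\phi(X)=0$ if $x\in X$. Let $\mathcal F$ be the set of configurations with at most $K-1$ clusters, all of them light. Suppose that $\phi$ vanishes on $\mathcal F$.

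Outside $\mathcal F$ we have $U\ge Kg$. If $X\notin\mathcal F$ and $U(X)<Kg+u$, then $X$ has exactly $K$ clusters and no high site. Move the last down spin of such an $X$ to the right until it reaches a high site or $x$. This takes at most $n$ hops, and leads to a configuration $X'$ with $\phi(X')=0$ or $U(X')\ge Kg+u$. Each hop and each $X'$ occurs in at most $n$ of these paths. Cauchy--Schwarz along the paths gives
\[
\|\phi\|^2\le Cn^2\langle\phi,(A_x^\up-Kg)\phi\rangle.
\]
Put $\eps=(\log\ell)^{-3}$. For large $\ell$ and $\ell\le x\le2\ell$ it follows that $N(A_x^\up,Kg+2\eps)\le|\mathcal F|\le(1+M_x)^{K-1}$. For the down sector we use \eqref{eq:mbounds} with $K+1$ in place of $K$. Altogether,
\[
D_x(E+\eps)=O(\ell^{K-1}\log^2\ell).
\]

Let $\psi\in\Ran P_E$ be a unit vector. Apply \eqref{eq:onebond} with $R=\lceil\log^8\ell\rceil$, so that $\|\psi-\varphi\|=o(1)$. Remove from $\varphi$ all configurations with more than $w=\lceil\sqrt{\log\ell}\,\rceil$ walls in $[\ell,x]$. Since $\|W\psi\|\le C$, the result is still within $o(1)$ of $\psi$. Its rank at $x$ is at most $D_x(E+\eps)$, and at most $2(R+1)^w=\ell^{o(1)}$ spin patterns occur on $(\ell,x]$. So its rank at $\ell$ is at most $\ell^{K-1+o(1)}$. If $x\ge L$, the same argument applies with $L$ in place of $x$.

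By Proposition~\ref{prop:upper} with a fixed margin, and \eqref{eq:mbounds} for $K+1$, we have $\langle Z_\psi^2\rangle^{1/2}=O(\log\ell)$. Lemma~\ref{lem:tails}(c) now gives $\sup_LS_{\ell,L}(E)\le(K-1+o(1))\log\ell$ almost surely. As in (b), $\E\exp(\sup_LS_{\ell,L}(E))\le C\ell^K$. So the variables $\sup_LS_{\ell,L}(E)/\log\ell$ are uniformly integrable, and the bound also holds in expectation.\qed

\section{Deterministic fields}\label{sec:det}

In this section $\Delta<\infty$. A block whose ends are frozen to opposite values is called a \emph{kink block}. We use the description of the block spectra at zero field in Lemma~\ref{lem:blocks}.

\subsection{Proof of Theorem~\ref{thm:free}}

The smallest value of $e(s,j,m)$ with $j+m\ge1$ is $\min\{2a,b\}$. Suppose that $E$ is not a value of $e$, and choose $\delta\le1$ so that $[E,E+2\delta]$ contains none. Write $\kappa=\kappa(E)$, with $\kappa=0$ if $E<\min\{2a,b\}$, and put $t_s=E-g_s$.

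Condition (H2) holds by \eqref{eq:classical} and the mirror image of Lemma~\ref{lem:blocks}(iii). For (H3) with $s=\up$, use one down spin with a slowly varying wave function, placed in disjoint regions away from the cut and from $L$. If $g_\dn=3a/2$, use for $s=\dn$ one up spin among down spins in the same way. The boundary term then contributes $a/2$. If $g_\dn=b/2$, use the reflected vectors of Lemma~\ref{lem:blocks}(ii), with the step at different positions.

We turn to (H1). Consider a product eigenvector of $(A_x^s)_{G_r}$ with energy below $t_s+\delta$. Suppose that, apart from the first block, it has $j$ kink blocks and $m$ excited blocks. The frozen spin of the first block is down exactly if $\iota(s,j)=1$. By Lemma~\ref{lem:blocks}, the energy is $e(s,j,m)-g_s$ plus a sum of non-negative excess energies, one for each block. Hence $e(s,j,m)<E$ and $j+m\le\kappa$.

If $\kappa=0$, there are only boundedly many such vectors. By \eqref{eq:bracket} and (H2), $D_\ell(E+\delta/2)$ is bounded. Theorem~\ref{thm:main} and monotonicity in $E$ give the first claim of the theorem.

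Let $\kappa\ge1$. There are $O(x^{\kappa-1})$ vectors with $j+m<\kappa$, or for which the last block is one of the $j+m$ blocks. So assume $j+m=\kappa$. Each of the triples $(s,j,m+1)$, $(s,j+2,m-1)$ (if $m\ge1$) and $(s,j+1,m)$ has $e>E+2\delta$. Comparing with them, we find that the total excess energy is less than
\[
a-\delta,\qquad b-a-\delta\quad\text{if }m\ge1,\qquad\tfrac12(b-a)-\delta\quad\text{if }\iota(s,j)=1.
\]
So the excited blocks have energy below $\min\{2a,b\}-\delta$, and the kink blocks have energy below $b/2+a-\delta$. The first block has energy $0$ if $\iota(s,j)=0$, and energy below $g_\dn-\delta$ otherwise. All these energies lie in compact subsets of the ranges covered by Lemma~\ref{lem:blocks}.

The positions of the $j+m$ blocks can be chosen in $(1+o(1))(x/R)^\kappa/(j!\,m!)$ ways. Hence the counting measure of $(A_x^s)_{G_r}$ on $[0,t_s+\delta)$, divided by $x^\kappa$, converges to
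\[
\sum_{j+m=\kappa}\frac1{j!\,m!}\ \beta^{R,r}_{\iota(s,j)}*\sigma_R^{*j}*\nu_R^{*m}.
\]
Here $\beta_\iota^{R,r}$, $R\sigma_R$ and $R\nu_R$ are the counting measures of the first block, of a kink block, and of the excited states of a block. Insert this in \eqref{eq:bracket}, let $R\to\infty$ using Lemma~\ref{lem:blocks}, and then let $\eps\to0$. We obtain the convergence in (H1), with
\[
c_s(t)=\sum_{j+m=\kappa}\frac1{j!\,m!}\big(\beta_{\iota(s,j)}*\nu_0^{*m}\big)([0,t-jb/2]).
\]
By the same bounds on the excess, only $\nu_0$ on $[0,b-\delta]$ and $\beta_1$ on $[0,b/2-\delta]$ enter here. So $c_s(t)$ is finite. Since $\omega_1(0)=a$ and $\gamma_0=a/2$, a triple attaining $\kappa(E)$ contributes a positive amount to $c(E)=\sum_sc_s(t_s)$. If $c$ is continuous at $E$, then each of the monotone functions $c_s$ is continuous at $t_s$, and Proposition~\ref{prop:const} gives \eqref{eq:free}. The $O(1)$ statement follows by monotonicity in $E$.\qed

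\subsection{Proof of Theorem~\ref{thm:decay}}

The function $p$ is constant near $E-a$, with a value $p_0\ge1$. We claim that, for $t$ near $E-a$ and large $\ell$,
\begin{equation}\label{eq:decaycount}
C^{-1}\ell^{p_0}\le N(A_\ell^\up,t)\le C\ell^{p_0}.
\end{equation}
By \eqref{eq:bracket} it suffices to count product eigenvectors for grids with a large fixed $R$. A \emph{run} is a maximal sequence of consecutive grid bonds frozen down. A product eigenvector of bounded energy is determined, up to boundedly many choices, by its runs and the positions of its excited blocks.

Each frozen down spin costs at least $\ell^{-\alpha}$, so runs have length $O(\ell^\alpha)$. A run which does not contain the first grid bond is bounded by two kink blocks. It costs at least $b$ and can be placed in $O(\ell^{1+\alpha})$ ways. An excited block, or a run containing the first grid bond, costs at least $a$ and can be placed in $O(\ell)$ ways. This proves the upper bound.

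For the lower bound, take $m,n$ with $m+(1+\alpha)n=p_0$ and $ma+nb<t$. Divide $[\ell/2,\ell]$, where $V\le2\ell^{-\alpha}$, into $m+n$ equal parts. Into each of $m$ parts put one block with a single down spin. Into each of the other $n$ parts put one run of length at most $\eta\ell^\alpha$, with its two kink blocks. Take the lowest available state in each block. For small $\eta$ and large $R$ and $\ell$, the energy is below $t$. The number of placements is at least a constant times $\ell^{p_0}$. This proves \eqref{eq:decaycount}.

Since $V_j\to0$, we have $N(B_\ell^\up,a+\eps)\to\infty$ as $L\to\infty$. So $D_\ell(E-\eps)\ge N(A_\ell^\up,E-a-2\eps)$ for large $L$. In the other direction,
\[
D_\ell(E+\eps)\le1+N(A_\ell^\up,E-a+2\eps)+N(A_\ell^\dn,E-\tfrac32a+2\eps)+N(B_\ell^\dn,\tfrac32a-\eps).
\]
The third term is at most $CN(A_\ell^\up,E-a+3\eps)$ by Lemma~\ref{lem:close}. By \eqref{eq:classical}, the last term is at most the number of intervals $I$ starting at $\ell+1$ with $V(I)\le a$, which is $O(\ell^\alpha)$. Now apply \eqref{eq:decaycount} and Theorem~\ref{thm:main}.\qed

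\subsection{The energy shift in Theorem~\ref{thm:main} is necessary}

A long droplet can lower its energy slightly by moving, and a frozen bond inside it prevents this.

\begin{prop}\label{prop:sharp}
Let $5/3<\Delta<\infty$ and $L=2\ell\ge4$. Let $V_1=V_L=1$ and $V_j=0$ otherwise. Then $D_\ell(b)\le2$, but $S_{\ell,L}(b)\to\infty$ as $\ell\to\infty$.
\end{prop}

\begin{proof}
We use the notation of Appendix~\ref{app}. The operator $A_\ell^\dn-b/2$ is a compression of $\mathcal K_\ell+(1-\frac{b-a}2)\cN_1$, whose kernel is spanned by the all-up state. So $N(A_\ell^\dn,b/2)=0$. Since $b/2<a$, we also have $N(A_\ell^\up,b/2)=1$. The same holds for the $B_\ell^s$, and $D_\ell(b)\le2$ follows.

For the second claim we first work on $\Z$, with the cut at the bond $0$. For even $n$, describe $n$ down spins by $y=x_{n/2}$ and the gaps $q_j=x_{j+1}-x_j-1$. The bound state of Appendix~\ref{app:bethe} with momentum $k$ is proportional to
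\[
e^{-iky}\prod_{j<n/2}(u_j/u_0)^{q_j}\prod_{j\ge n/2}(u_j/u_n)^{q_j}.
\]
Put $j'=\min\{j,n-j\}$. The $j$-th ratio has modulus at most $1/\cosh(j'\xi)$. For fixed $j'$ it tends to $e^{-j'\xi}$ as $n\to\infty$, uniformly in $k$. By dominated convergence, the product over the gaps is within $o(1)$ of $\Omega_n=\prod_je^{-j'\xi q_j}$ in $\ell^2$, uniformly in $k$.

Fix a unit vector $\phi\in\ell^2(\Z)$ with Fourier support in $[-\pi/3,\pi/3]$. On this interval $\omega_n(k)<b$ for large $n$. Hence $v_n=\phi(y)\Omega_n/\|\Omega_n\|$ is within $o(1)$ of a vector whose spectral support is a compact subset of $[0,b)$.

In every configuration, the number of down spins on either side of the cut differs from $n/2$ by at most $|y|$. Given $d$, put $n_i=n+(4M+2)i$ and
\[
\varphi=d^{-1/2}\sum_{i=1}^d\chi_{\{|y|\le M\}}v_{n_i}.
\]
The terms have disjoint ranges of particle numbers on both sides, so $|\varphi|_\infty\le d^{-1/2}$. For large $M$ and $n$, the vector $\varphi$ is within $1/10$ of a unit vector with spectral support in some $[0,b']$, $b'<b$.

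Center the finite chain at the cut. In each of the $d$ sectors, $H$ converges strongly to the Hamiltonian on $\Z$ as $\ell\to\infty$. Restricting $\varphi$ to the finite chain does not increase $|\varphi|_\infty$. Apply a continuous function of $H$ which is $1$ on $[0,b']$ and $0$ beyond $b$. For large $\ell$ we obtain a unit vector $\psi\in\Ran P_b$ within $1/4$ of the restricted $\varphi$. Lemma~\ref{lem:tails}(b) gives $\Prob(Z_\psi<\log(d/4))\le1/4$. Thus $S_{\ell,L}(b)\ge\frac34\log(d/4)$, and $d$ was arbitrary.
\end{proof}

\appendix
\section{Auxiliary Results}\label{app}

Here $V=0$ and $\Delta=\cosh\xi<\infty$, so that $b=\tanh\xi$.

\subsection{Bound states}\label{app:bethe}

The following Bethe vectors are classical. See \cite{NSS,FS} for droplets and \cite{ASH} for states bound to an edge. We include the short computation.

Let $u_j=\cosh(j\xi+\zeta)$ and $z_j=u_{j-1}/u_j$. Then
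\[
z_j+z_{j+1}^{-1}=2\Delta,\qquad z_j=\Delta-\sinh\xi\,\tanh(j\xi+\zeta).
\]
On $n$ reversed spins $x_1<\dots<x_n$ in $\Z$, the Hamiltonian $H^{(n)}$ is $\cl$ minus $\frac1{2\Delta}$ times the sum over hops. The function $\Psi=\prod_jz_j^{x_j}$ is an eigenfunction of the free operator, which has diagonal $n$ and allows all $2n$ moves. For each pair $x_{j+1}=x_j+1$, the two operators differ by $(-1+\frac1{2\Delta}(z_j+z_{j+1}^{-1}))\Psi=0$. So $\Psi$ solves the eigenvalue equation of $H^{(n)}$, with eigenvalue
\begin{equation}\label{eq:bethe}
\sum_{j=1}^n\Big(1-\frac{z_j+z_j^{-1}}{2\Delta}\Big)=\frac{z_0-z_n}{2\Delta}=\frac b2\big(\tanh(n\xi+\zeta)-\tanh\zeta\big).
\end{equation}

\emph{Droplets.} Take $\zeta=-n\xi/2+i\theta$ with $|\theta|<\pi/2$. Then $u_0=\overline{u_n}$, so $z_1\cdots z_n=e^{-ik}$, where $k=2\arg u_n$ runs through $(-\pi,\pi)$. Since $|u_j|^2=\sinh^2((j-n/2)\xi)+\cos^2\theta$, we have $|z_{j+1}\cdots z_n|=|u_j/u_n|<1$ for $0<j<n$. So $\Psi$ is square summable in the gaps. From
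\[
\cos k=\frac{1+\cosh n\xi\,\cos2\theta}{\cosh n\xi+\cos2\theta}
\]
we find that \eqref{eq:bethe} equals $b\sinh n\xi/(\cosh n\xi+\cos2\theta)=\omega_n(k)$. In each fiber of fixed total momentum, the one-cluster configurations span a single dimension, and $H^{(n)}\ge a\cl$. Hence the fiber has no spectrum below $2a$, except for the simple eigenvalue $\omega_n(k)$ when $\omega_n(k)<2a$.

\emph{Edge states.} Consider $n$ up spins on $\N$, all other spins being down, and include the term $\frac a2\cN_1$. The diagonal is $a/2$ plus the number of clusters of up spins, minus $(1+a)/2$ if $x_1=1$. This last correction replaces the missing hop to $0$ exactly if $z_1^{-1}=\Delta(1+a)=2\Delta-1$, that is, if $z_0=1$. So take $\zeta=\xi/2$. Then $0<z_j<1$ for $j\ge1$, and $\Psi$ is a strictly positive, square summable eigenvector. The off-diagonal entries are non-positive, so $\Psi$ is a ground state. Since $a=b\tanh(\xi/2)$, adding $a/2$ to \eqref{eq:bethe} shows that its energy is $\gamma_n$.

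\subsection{Kinks}

On $R\ge2$ sites let
\[
\mathcal K_R=\sum_{x=1}^{R-1}h_{x,x+1}+\frac b2(\cN_1-\cN_R).
\]
We use the following result of Koma and Nachtergaele \cite[Section 2 and Proposition 2]{KN}. In each sector with a fixed number of down spins, $\mathcal K_R$ has the simple eigenvalue $0$, with eigenvector $X\mapsto\exp(\xi\sum_{x\in X}x)$. All other eigenvalues are at least $1-\Delta^{-1}\cos(\pi/R)\ge a$.

\subsection{Spectra of long blocks}

\begin{lemma}\label{lem:blocks}
Consider blocks of length $R$ at zero field. The limits below are taken as $R\to\infty$.
\begin{itemize}
\item[(i)] For a block with equal frozen ends, the counting measure of the excited eigenvalues, divided by $R$, converges vaguely on $[0,\min\{2a,b\})$ to $\nu_0$.
\item[(ii)] A kink block has no eigenvalue below $b/2$. Its counting measure, divided by $R$, converges vaguely on $[0,b/2+a)$ to $\delta_{b/2}$. Moreover, for each $\eta>0$ there is $y$ with the following property. For every step $\up\cdots\up\dn\cdots\dn$ located more than $y+1$ sites from both ends, there is a unit vector $f$ in the same sector which agrees with the step outside distance $y$ and has $\|(\sum_xh_{x,x+1}-b/2)f\|\le\eta$.
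\item[(iii)] Below $a$, $A_R^\up$ has only the simple eigenvalue $0$. The operator $A_R^\dn$ is at least $a/2$, and $N(A_R^\dn,t)\le\beta_1([0,t])<\infty$ for $t<g_\dn$. Its counting measure converges vaguely on $[0,g_\dn)$ to $\beta_1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By spin flip symmetry we may assume that both ends are up. In the sector of $n$ down spins, the block operator is the compression $T$ of $H^{(n)}$ by the projection $\Pi$ onto configurations in $[2,R-1]$. Let $t<\min\{2a,b\}$. Since $\min_k\omega_n(k)=b\tanh(n\xi/2)\to b$, only boundedly many $n$ contribute eigenvalues up to $t$.

Fix $n$ and let $P=\chi_{[0,t]}(H^{(n)})$. By the variational principle and Jensen's inequality,
\[
\tr\big[\Pi(t-H^{(n)})\Pi P\big]\le\tr(t-T)_+\le\tr\big[\Pi(t-H^{(n)})_+\big].
\]
All kernels here, apart from $\Pi$, are translation invariant. By the description of the fibers, $\sum_{X:\min X=0}P(X,X)\le1$. Together with $2|P(X,Y)|\le P(X,X)+P(Y,Y)$, this allows us to use dominated convergence. After division by $R$, both outer terms tend to
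\[
\sum_{X:\min X=0}(t-H^{(n)})_+(X,X)=\frac1\pi\int_0^\pi(t-\omega_n(k))_+\,dk.
\]
These are convex functions of $t$, so their second derivatives converge vaguely. Summing over $n$ proves (i).

(ii) By symmetry we may assume that the left end is up. The block operator is then a compression of $\mathcal K_R+b/2$ and has $R-1$ sectors. So it is at least $b/2$, and has at most $R-1$ eigenvalues below $b/2+a$.

In a given sector, let $q(X)$ be the number of hops needed to reach $X$ from the step. The kernel vector of $\mathcal K_R$ is proportional to $e^{-\xi q(X)}$. A configuration with $q(X)=q$ agrees with the step outside distance $q$. The number of these configurations is at most the number of partitions of $q$, which is $e^{o(q)}$. Restrict $e^{-\xi q(X)}$ to $q(X)\le y$. The resulting vector has norm at least $1$. Its image under $\mathcal K_R$ is supported on $q(X)\in\{y,y+1\}$, with entries $O(ye^{-\xi y})$. For large $y$, normalization gives the required $f$. In particular, $R-O(y)$ sectors contain an eigenvalue in $[b/2,b/2+\eta]$, which proves the vague convergence.

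(iii) The claim on $A_R^\up$ follows from \eqref{eq:classical}. The operator $A_R^\dn$ is a compression of
\[
\mathcal K_R+\frac b2-\frac{b-a}2\cN_1\ \ge\ \mathcal K_R+\frac a2.
\]
So each sector has at most one eigenvalue below $3a/2$. The sector with $n$ up spins is also a compression of the half-line operator of Appendix~\ref{app:bethe}. Hence its lowest eigenvalue is at least $\gamma_n$, and tends to $\gamma_n$ as $R\to\infty$. Finally, $\gamma_n\to b/2$, so only finitely many sectors contribute up to any $t<g_\dn$.
\end{proof}

\end{document}
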